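\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Efr}{E^{\mathrm{fr}}}
\newcommand{\Hren}{H^{\mathrm{ren}}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
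\newcommand{\sa}{\mathsf{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\tK}{\widetilde K}
\newcommand{\hE}{\widehat E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The sharp range of the semi-relativistic mass shell]{Analyticity and the sharp range of convexity of the mass shell in the semi-relativistic Pauli--Fierz model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(P)$ be the ground state energy, at total momentum $P$, of a semi-relativistic electron with spin that is coupled with strength $e$ to massless photons. K\"onenberg and Matte proved that $E$ is $C^2$ and strictly convex on any given ball if $e$ is small depending on the radius. We determine the asymptotically sharp relation between $e$ and the radius. There is a constant $\Lambda_*\in(0,\infty)$, given by a classical variational problem, such that for every $\ve>0$ and all small $e$ the following holds. On the ball of radius $\exp((\Lambda_*-\ve)/e^2)$ the function $E$ is real analytic and strictly convex, it is an exactly two-fold eigenvalue of the infra-red renormalized Hamiltonian, and for $P\neq0$ it is not an eigenvalue in Fock space. On the ball of radius $\exp((\Lambda_*+\ve)/e^2)$ it is not convex.
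\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{The general framework}

The mass shell of an electron coupled to the radiation field is its lowest energy $E(P)$ as a function of the conserved total momentum. Regularity and convexity of $E$ enter the definition of the renormalized mass and the construction of scattering states. They are hard to establish because photons are massless: $E(P)$ is never isolated and, as a rule, not an eigenvalue.

For the non-relativistic Pauli--Fierz model at small coupling and small momenta, Fr\"ohlich and Pizzo \cite{FP} proved that $E$ is $C^2$ and strictly convex, using Pizzo's iteration over infra-red cutoffs \cite{Pi}; see also \cite{Ch,CFP}. Hasler and Siebert \cite{HS} constructed renormalized ground states at arbitrary coupling for almost all $|P|<1$, assuming an energy inequality in the presence of spin. Analyticity of $E$ is known for the Nelson model \cite{AH} and for a neutral two-level atom \cite{FFS}. We know of no such result for a minimally coupled charge.

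The fibers of the semi-relativistic model were first studied by Miyao and Spohn \cite{MS}. The closest predecessor of this article is the work of K\"onenberg and Matte \cite{KM}, which, as far as we know, has not been improved since. They show that for every $\fp>0$ there is $e_0(\fp)>0$ such that, for $e\le e_0(\fp)$, the mass shell is $C^2$ and strictly convex on $\{|P|<\fp\}$, and they settle the existence and multiplicity of ground states there. They give no quantitative bound on $e_0(\fp)$.

A relativistic electron is slower than light, so one may hope that $e_0$ can be chosen independently of $\fp$. For instance, the spinless model with massive photons has a spectral gap uniformly in $P$ \cite{Sa}. We show that this hope is false, and that the optimal $e_0(\fp)$ is asymptotic to $(\Lambda_*/\log\fp)^{1/2}$. In the whole admissible range we also improve $C^2$ to real analyticity.

The obstruction is due to the spin. A light pulse of transverse width $R$ that travels with the electron carries momentum of order $R^2$, up to logarithms. At fixed field strength $eB$ on its axis, its energy can be made to exceed its momentum by only $O(1/(e^2\log R))$. An electron with its spin opposite to a strong magnetic field can have kinetic energy below its momentum, by an amount of order one. Riding on such a pulse therefore becomes favourable once $e^2\log|P|$ is of order one.

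\subsection{The model and main results}

We use the model of \cite{KM}. Let $\mathcal F$ be the bosonic Fock space over $L^2(\RR^3\times\mathbb Z_2)$. Polarization indices are suppressed, and integrals over $k$ include their sum. Put $\vp(g)=2^{-1/2}(a^*(g)+a(g))$, $\Hf=d\Gamma(|k|)$, $\Pf=d\Gamma(k)$, and
\[
A=\vp(G),\qquad G(k)=(2\pi)^{-3/2}1_{|k|<\kappa}\,|k|^{-1/2}\boldsymbol{\epsilon}(k),
\]
with real transverse polarization vectors $\boldsymbol\epsilon$ and a fixed cutoff $\kappa>0$. The fiber Hamiltonian on $\CC^2\otimes\mathcal F$ is
\[
H(P)=T+\Hf,\qquad T=\sqrt{(\sigma\cdot\varpi)^2+1},\qquad \varpi=P-\Pf+eA .
\]
We write $E(P)=\inf\operatorname{Spec}H(P)$, $\Efr(P)=\sqrt{P^2+1}$, and $\mathcal B_\fp=\{|P|<\fp\}$.

Let $\cX$ be the space of all $\sa\in L^2(\RR,\RR^2)$ whose Fourier transform is supported in $[-\kappa,\kappa]$. We regard $\sa$ as the vector potential $(\sa_1(x_3),\sa_2(x_3),0)$. Let $\mu(\sa)$ be the infimum of the quadratic form of
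\[
\sqrt{(\sigma\cdot(-i\nabla+\sa))^2+1}+i\partial_3
\]
on normalized vectors of $L^2(\RR^3,\CC^2)$, and set
\begin{equation}\label{Lam}
\Lambda_*=\inf\Big\{\frac{2\pi\|\sa\|_2^2}{|\mu(\sa)|}:\ \sa\in\cX,\ \mu(\sa)<0\Big\}.
\end{equation}

\begin{thm}\label{main1}
We have $48\pi^2\kappa^{-3}\le\Lambda_*<\infty$. For every sufficiently small $\ve>0$ there is $e_0>0$ such that the following holds for $0<e\le e_0$, with $\fp_\pm=\exp((\Lambda_*\pm\ve)/e^2)$:

\smallskip\noindent
(1) $E$ is real analytic and strictly convex on $\mathcal B_{\fp_-}$, and on this ball
\[
(1-\ve)\nabla^2\Efr\le\nabla^2E\le(1+\ve)\nabla^2\Efr .
\]
(2) $E$ is not convex on $\mathcal B_{\fp_+}$.
\end{thm}

\begin{proof}
See Proposition~\ref{classical}(1) and Sections~\ref{sec-reg} and~\ref{sec-loss}.
\end{proof}

For $u\in\RR^3$ with $|u|<1$ we introduce
\begin{equation}\label{fFc}
f=\frac{e\,u\cdot G}{\sqrt2\,(|k|-u\cdot k)},\quad
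F=G+\frac{(u\cdot G)\,k}{|k|-u\cdot k},\quad
c=\int\big(kf^2+\sqrt2\,efG\big)dk .
\end{equation}
The renormalized Hamiltonian is obtained with $u=\nabla E(P)$:
\[
\Hren(P)=\sqrt{\big(\sigma\cdot(P-c-\Pf+e\vp(F))\big)^2+1}+\Hf-\sqrt2\,\vp(|k|f)+\int|k|f^2dk .
\]
It is the result of the substitution $a(k)\mapsto a(k)-f(k)$ in $H(P)$, with the coherent factor of \cite{CF,KM}. Note that $f\notin L^2$ unless $u=0$.

\begin{thm}\label{main2}
In the situation of Theorem~\ref{main1} let $P\in\mathcal B_{\fp_-}$. Then $|\nabla E(P)|<1$, and:

\smallskip\noindent
(1) $E(P)$ is the bottom of the spectrum of $\Hren(P)$ and an exactly two-fold degenerate eigenvalue.

\smallskip\noindent
(2) If $P\ne0$, then $E(P)$ is not an eigenvalue of $H(P)$.
\end{thm}

\begin{proof}
See Section~\ref{sec-gs}.
\end{proof}

The remaining assertions of \cite[Theorem 1.1]{KM} concern $P=0$ and do not involve $\fp$. Hence we obtain:

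\begin{cor}
Let $e_*(\fp)$ be the supremum of all $e_0$ for which the conclusions of \cite[Theorem 1.1]{KM} hold on $\mathcal B_\fp$. Then $e_*(\fp)^2\log\fp\to\Lambda_*$ as $\fp\to\infty$.
\end{cor}

\begin{rem}
(1) We do not describe the mass shell beyond the threshold, and we prove nothing for large $e$.

(2) Section~\ref{sec-cl} identifies $\Lambda_*$, and Section~\ref{sec-ap} derives an operator lower bound below the threshold. Then we run two iterations. The first (Section~\ref{sec-gap}) works at real momenta in the rest frame of the electron. It has constants independent of $P$ and lowers the infra-red cutoff to a negative power of $|P|$. The second (Section~\ref{sec-reg}) works at complex momenta, tolerates polynomial losses in $|P|$, and removes the cutoff.

(3) The shell-by-shell scheme is Pizzo's \cite{Pi}. The Dirac resolvent formulas and the use of Kramers degeneracy come from \cite{KM,MS}. Second derivatives of $E$ are related to reduced resolvents in \cite{FP,HS,KM}; we use a quadratic form version of this relation. We also use the extension formula for square roots \cite{CS}, localization with reduction to finitely many modes in the spirit of \cite{LT}, Agmon weights \cite{Ag}, and Schur complements as in \cite{BFS}.
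\end{rem}

\noindent\textbf{Convention.} Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $\kappa$ and $\ve$, but not on $e$, the momentum, or an infra-red cutoff. We often rename $\ve$ by a constant factor. Expectation values are written $\langle\,\cdot\,\rangle$.

\section{Relative bounds and the dressing transformation}

\subsection{Absolute values of Dirac operators}

Let $D=\alpha\cdot\varpi+\alpha_0$, with the usual Dirac matrices. Then $|D|=T\oplus T$, and we ignore this doubling. We have $(\sigma\cdot\varpi)^2=\varpi^2+e\sigma\cdot B$ with $B=-\vp(ik\times G)$.

We quote from \cite[Lemma 2.2, Remarks 3.1 and 3.2]{KM} the following facts. The operator $T-T|_{e=0}$ is infinitesimally $\Hf$-bounded, so $H(P)$ is self-adjoint on the domain of $\Hf$. It extends to an analytic family of type A on $\{|\Im P|<1\}$. It is the norm resolvent limit of its infra-red cutoff versions, and $E$ is radial.

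For real $P$, complex conjugation followed by $\sigma_2$ is an antiunitary map with square $-1$. It commutes with $\varpi$, $\sigma\cdot B$ and $\Hf$. So all eigenvalues below have even multiplicity (Kramers degeneracy).

Let $D'=D+Y$, where $Y$ is symmetric or $\|Y\|\le1/2$, and let $R=(D-iy)^{-1}$, $R'=(D'-iy)^{-1}$. The principal value formula $\sgn D=\int R\,dy/\pi$ and $|D|=\sgn(D)D$ give, as in \cite[Section 2]{KM},
\begin{align}
|D'|-|D|&=\sgn(D')Y-\int R'YRD\,\frac{dy}\pi\label{first}\\
&=\mathfrak d(Y)+\int iy\,RYR'YR\,\frac{dy}\pi,\label{second}
\end{align}
where $\mathfrak d(Y)=\sgn(D)Y-\int RYRD\,dy/\pi$ satisfies $\mathfrak d(Y)^*=\mathfrak d(Y^*)$. Here $\|R\|,\|R'\|\lesssim\langle y\rangle^{-1}$ and $\|RDT^{-b}\|\lesssim\langle y\rangle^{-b}$ for $0<b<1$. All this persists for $|\Im P|\le1/4$, with $T^b$ taken at $\Re P$.

\begin{lem}\label{basic}
(1) Let $0<b<1$. If $\Theta>0$ commutes with $D$, then
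\[
\|(|D'|-|D|)\psi\|\lesssim_b\|Y\Theta^{-1}\|\,\|T^b\Theta\psi\|.
\]
Moreover, $\|[Y,T]\psi\|\lesssim_b\|[Y,D]\|\,\|T^b\psi\|$.

\noindent(2) If $X_1,X_2,X_3$ are symmetric operators on an additional tensor factor, then $|D+\alpha\cdot X|=T+\nabla_PT\cdot X+\Rem$ with $|\langle\phi,\Rem\,\psi\rangle|\lesssim\|X\phi\|\,\|X\psi\|$.

\noindent(3) Let $N=d\Gamma(n)$ with $n\ge0$, and let $|y(r+t)-y(r)|\le\sqrt{r+t}-\sqrt r$ for $r,t\ge0$. Then $\|[y(N),\vp(g)]\|\lesssim\|n^{1/2}g\|$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{first}, the second from the same formula for commutators, and (2) from \eqref{second}. For (3), write $[y(N),a(g)]=\int\bar g(k)(y(N)-y(N+n(k)))a(k)\,dk$. The bracket is bounded by $n(k)(N+n(k))^{-1/2}$. Apply the Cauchy--Schwarz inequality, and take adjoints for the creation part.
\end{proof}

\subsection{Dressing}

Let $I\subset\RR^3$ be measurable and bounded away from $0$. We denote by $H_I(P)$ the Hamiltonian on the Fock space of photons with momenta in $I$, and by $E_I(P)$ its lowest energy. With $f$ as in \eqref{fFc}, put
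\[
\tK_u=\int_I(|k|-u\cdot k)(a(k)+f(k))^*(a(k)+f(k))\,dk,\quad
\vt_I(u)=\int_I(|k|-u\cdot k)f^2dk .
\]
Then
\begin{equation}\label{square}
\Hf+u\cdot(-\Pf+eA)=\tK_u-\vt_I(u).
\end{equation}
The Weyl transformation $a\mapsto a-f$ maps $\tK_u$ to $d\Gamma(|k|-u\cdot k)$, maps $\varpi$ to $P-c-\Pf+e\vp(F)$ (with $F,c$ restricted to $I$), and fixes $B$. We call this the \emph{dressed picture}.

Throughout, $v$ is a velocity with $|v|<1$, pointing in the $3$-direction, and
\[
\gamma=(1-v^2)^{-1/2},\quad \omega=|k|-v\cdot k,\quad K=d\Gamma(\omega),\quad \tK=\tK_v,\quad\lambda=e^2\log(2\gamma).
\]
We shall always have $\lambda\lesssim1$. By \eqref{square},
\begin{equation}\label{HvP}
H_I(P)-v\cdot P+\vt_I(v)=T-v\cdot\varpi+\tK .
\end{equation}
We use the standard bounds
\[
\|a^\sharp(g)\psi\|\le\|\omega^{-1/2}g\|\,\|K^{1/2}\psi\|+\|g\|\,\|\psi\|,\qquad K+\vp(g)\ge-\tfrac12\|\omega^{-1/2}g\|^2 .
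\]
By pointwise domination, the first one survives, up to a constant, if the kernel $g$ is multiplied by a bounded function of all photon momenta.

Let $S=\operatorname{diag}(1,1,\gamma)$. Since $|S^{-1}k|^2=|k|^2-(v\cdot k)^2$ and $G$ is transverse,
\begin{equation}\label{kin}
|S^{-1}k|^2\le2|k|\omega,\qquad |k|\le2\gamma^2\omega,\qquad |v\cdot G|^2\le2|G|^2\omega/|k| .
\end{equation}
Integration in polar coordinates gives, for $u=v$ and uniformly in $I$,
\begin{equation}\label{ints}
\begin{gathered}
e^2\|\omega^{-1/2}G\|^2+e^2\|F\|^2+|c|+\int|k|f^2\lesssim\lambda,\\
\|F_\perp\|+\|\omega^{1/2}F\|\lesssim1,\qquad \vt_I(v)+|c_\perp|\lesssim e^2 .
\end{gathered}
\end{equation}
Here $\perp$ denotes the first two components. In particular $K\le2\tK+O(e^2)$ and $\tK\le2K+O(e^2)$. If $u=v+(\gamma S)^{-1}\nu$ with $|\nu|\le1/10$, then \eqref{kin} shows that $|k|-u\cdot k\in[\frac45\omega,\frac65\omega]$ and
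\begin{equation}\label{thetadiff}
\gamma\,|\vt_I(u)-\vt_I(v)|\lesssim e^2\int|G|^2(|k|\omega)^{-1/2}dk\lesssim e^2 .
\end{equation}

\section{The classical limit}\label{sec-cl}

For a smooth vector potential $\sa$ on $\RR^3$ let $\varpi^\sa=-i\nabla+\sa$ and $W_\sa=(\sigma\cdot\varpi^\sa)^2+1$. For a function $U:[0,\infty)\to L^2(\RR^3,\CC^2)$ set
\begin{align}
q_\sa(U)&=\int_0^\infty\big(\|U'\|^2+\langle U,W_\sa U\rangle\big)ds+\langle U(0),i\partial_3U(0)\rangle\label{qa}\\
&=\int_0^\infty\big(\|U'+\varpi^\sa_3U\|^2+\|\varpi^\sa_\perp U\|^2+\langle U,(1+\sigma\cdot\curl\sa)U\rangle\big)ds\notag\\
&\qquad+\langle U(0),\sa_3U(0)\rangle .\notag
\end{align}
For given $U(0)$, the integral in the first line is minimized by $U(s)=\exp(-sW_\sa^{1/2})U(0)$. The minimum is $\langle U(0),W_\sa^{1/2}U(0)\rangle$, and the minimizer satisfies $\int\|U\|^2ds\le\|U(0)\|^2/2$.

For a cube $\cQ$ let $\mu_\cQ(\sa)$ be the infimum of $q_\sa(U)$ over $U\in C_0^\infty(\cQ\times[0,\infty))$ with $\|U(0)\|=1$. It depends only on $\sa|_\cQ$, and $\mu=\inf_\cQ\mu_\cQ$ on $\cX$. The preceding remark also applies with Dirichlet conditions, so we may assume $\int\|U\|^2ds\le1/2$ in this infimum. The second form of $q_\sa$ then gives
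\begin{equation}\label{mulow}
\mu_\cQ(\sa)\ge-\tfrac12(\|\curl\sa\|_\infty-1)_+-\|\sa_3\|_\infty .
\end{equation}
With $C^1(\overline\cQ)$-norms and $0<t<1$, it also gives
\[
\mu_\cQ(\sa+\mathsf b)\le(1+t)\mu_\cQ(\sa)+C\big(t\|\sa\|+\|\mathsf b\|+\|\mathsf b\|^2/t\big).
\]
Hence $\mu_\cQ$ is continuous on $C^1(\overline\cQ)$.

\begin{prop}\label{classical}
(1) $48\pi^2\kappa^{-3}\le\Lambda_*<\infty$.

\noindent(2) Fix $s\in(0,1)$. As $e\to0$, uniformly in $I$, $Q\in\RR^3$, and all $v$ with $e^2\log\gamma\le(1-s)\Lambda_*/2$,
\[
H_I(Q)-v\cdot Q\ge sK-o(1).
\]
(3) If $e^2\log\gamma=\Lambda>\Lambda_*/2$ is fixed, then $\limsup_{e\to0}\inf_Q(E(Q)-v\cdot Q)<0$.
\end{prop}

\begin{proof}
(1) For $\sa\in\cX$ we have $\|\sa'\|_\infty^2\le\kappa^3\|\sa\|_2^2/(3\pi)$, and \eqref{mulow} gives $-\mu(\sa)\le\|\sa'\|_\infty^2/8$. This is the lower bound.

Next take $\sa\in\cX$ with $\sa(0)=0$ and $|\sa'(0)|>1$, and let $\cM=(\varpi_\perp^\sa)^2+1+\sigma\cdot\curl\sa$. There is $\phi$ with $\langle\phi,\cM\phi\rangle<0$: take it concentrated near $x_3=0$, widely spread in $x_\perp$, and with spin opposite to $\curl\sa(0)$. By approximation we may assume $\hat\phi\in C_0^\infty$. The function $U(s)=\exp(is\partial_3)\exp(iMx_3)\phi$ solves $U'+\varpi_3^\sa U=0$. Hence $2Mq_\sa(U)\to\langle\phi,\cM\phi\rangle$ as $M\to\infty$, and $\mu(\sa)<0$.

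For the other two parts we use that $\int^\oplus(H(Q)-v\cdot Q)\,dQ$ is unitarily equivalent to
\[
\mathbb H=W_{eA(\cdot)}^{1/2}+iv\cdot\nabla+K,\qquad A(x)=\vp(\exp(-ik\cdot x)G),
\]
on $L^2(\RR^3,\CC^2)\otimes\mathcal F$. The fields $A(x)$ commute, so we may view $A$ as a smooth random field.

For a real, compactly supported current $J$, write $\int J\cdot A\,dx=\vp(g_J)$. Let $j_J$ be the orthogonal projection onto $\cX$ of $\int J_\perp\,dx_\perp$, so that $\int J\cdot\sa\,dx=\langle j_J,\sa\rangle$ for $\sa\in\cX$. We have $\int_{S^2}d\Omega/(1-|v|\cos\theta)=4\pi\log\gamma+O(1)$, and the divergent part comes from $\theta=0$. Therefore
\begin{equation}\label{cov}
\Re\langle g_J,\omega^{-1}g_{J'}\rangle=\frac{\log\gamma}{2\pi}\langle j_J,j_{J'}\rangle+O_{J,J'}(1).
\end{equation}
This also holds, locally uniformly in $x$, if $J'$ is a derivative of a point mass at $x$.

(2) We replace $G$ by $1_IG$, which can only decrease the left side of \eqref{cov} for $J=J'$. Since $W^{1/2}+i|v|\partial_3\ge|v|(W^{1/2}+i\partial_3)$, it suffices to bound $W^{1/2}+i\partial_3+(1-s)K$ from below.

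Take a partition of unity $\sum\chi_n(x)^2=1$ subordinate to cubes $\cQ_n$ of side $\ell$. Applying the IMS formula to the minimizer in \eqref{qa} yields
\[
W^{1/2}_\sa+i\partial_3\ge\sum_n\chi_n^2\,\mu_{\cQ_n}(\sa)-C\ell^{-2}.
\]
Since $K$ is translation invariant and $\ell$ is arbitrary, it remains to prove, for a fixed cube, that
\begin{equation}\label{cube}
\liminf_{e\to0}\ \inf\operatorname{Spec}\big(\mu_\cQ(eA)+(1-s)K\big)\ge0 .
\end{equation}

Consider approximate minimizers along a sequence $e\to0$; we may assume that their energies are bounded above. We have $\langle\|eA\|_{H^4(\cQ)}^2\rangle\lesssim\langle K\rangle+1$. By \eqref{mulow}, $\langle K\rangle$ stays bounded. So a subsequence of the laws of $eA|_\cQ$ converges weakly to a probability measure $m$ on $C^1(\overline\cQ)$, and $\liminf\langle\mu_\cQ(eA)\rangle\ge\int\mu_\cQ\,dm$.

Fix currents $J_1,\dots,J_n\in C_0^\infty(\cQ)$ and $t>0$. Put $b_i=e\,a(g_{J_i})$, $\xi_i=e\vp(g_{J_i})$, and $\mathsf C_{il}=e^2\langle g_{J_i},\omega^{-1}g_{J_l}\rangle$. Then
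\[
K\ge b^*(\mathsf C+t)^{-1}b\ge\tfrac12\,\xi\cdot(\Re\mathsf C+t)^{-1}\xi-O_{J,t}(e^2).
\]
The first inequality is the second quantization of a one-photon inequality. The second holds without error for complex numbers $b_i$, by the Cauchy--Schwarz inequality. So the difference of the two sides is a sum of squares up to commutators, which are $O(e^2)$.

Let $e\to0$, then $t\to0$, and then let the $J_i$ run through a dense set. With $\Lambda=(1-s)\Lambda_*/2$, monotone convergence and \eqref{cov} give
\[
\liminf\langle K\rangle\ge\int\mathcal I\,dm,\qquad
\mathcal I(\sa)=\sup_{J\in C_0^\infty(\cQ)}\Big(\int J\cdot\sa\,dx-\frac\Lambda{4\pi}\|j_J\|_2^2\Big).
\]
If $\mathcal I(\sa)<\infty$, then by the Riesz theorem $\sa$ is the restriction of some $\tilde\sa\in\cX$ with $\mathcal I(\sa)=\pi\|\tilde\sa\|_2^2/\Lambda$. Thus
\[
\mu_\cQ(\sa)+(1-s)\mathcal I(\sa)\ge\mu(\tilde\sa)+2\pi\|\tilde\sa\|_2^2/\Lambda_*\ge0,
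\]
which proves \eqref{cube}.

(3) Choose $\sa\in\cX$ and a smooth, compactly supported $U$ with $\|U(0)\|=1$ and $q_\sa(U)+\pi\|\sa\|_2^2/\Lambda<0$. By density we may assume $\sa=-\Lambda j_J/(2\pi)$, where $J\in C_0^\infty$ and $\int J\,dx=0$.

Let $\chi$ be the coherent state with amplitude $-eg_J/(\sqrt2\,\omega)\in L^2$. By \eqref{cov}, the mean of $eA$ in this state tends to $\sa$ in $C^1_{\rm loc}$, and $\langle K\rangle\to\pi\|\sa\|_2^2/\Lambda$. The variances of $eA(x)$ and its derivatives are $O(e^2)$. Using $U\otimes\chi$ as a trial extension, we see that the expectation of $\mathbb H$ in $U(0)\otimes\chi$ is at most $q_\sa(U)+\pi\|\sa\|_2^2/\Lambda+o(1)$.
\end{proof}

\section{A priori bounds on the mass shell}\label{sec-ap}

In this section we work in the dressed picture for $u=v$, where $\tK$ is represented by $K$. For $\varsigma,\eta,M>0$, let $K^{\rm c}=d\Gamma(\omega1_{\omega\le\gamma^{-\varsigma}})$ be the energy of the nearly collinear and the very soft photons, and let $Y=(\sqrt{MK^{\rm c}}-\sqrt\eta)_+$.

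\begin{lem}\label{sq}
The following holds for all total momenta and all $I$, where $t=T-v\cdot\varpi+K/4$:

\noindent(1) $t\ge-C\lambda$.

\noindent(2) $t\ge(1-C\lambda)/\gamma$ if $\lambda$ is small.

\noindent(3) $t+Y^2\ge(1-\eta')/\gamma$ if $\eta':=\eta+C(\varsigma\lambda+\lambda/M+e^2+Me^2)\le1$.
\end{lem}

\begin{proof}
For a symmetric operator $Y_0$, Lemma~\ref{basic}(1) gives
\begin{align*}
2\Re\langle T\psi,Y_0^2\psi\rangle&\ge2\|T^{1/2}Y_0\psi\|^2-C\|[Y_0,D]\|\,\|T^{1/2}Y_0\psi\|\,\|\psi\|\\
&\ge\|Y_0\psi\|^2-C\|[Y_0,D]\|^2\|\psi\|^2 .
\end{align*}
By Lemma~\ref{basic}(3) and \eqref{ints}, $\|[K^{1/2},D]\|\lesssim e$ and $\|[Y,D]\|\lesssim M^{1/2}e$. With $Z=K/4+Y^2$ we obtain
\[
(T+Z)^2\ge\varpi^2+1+e\sigma\cdot B+Z-Ce^2(1+M).
\]
Split $B$ at $\omega=\gamma^{-\varsigma}$. The part with larger $\omega$ contributes at least $-K/4-C(e^2+\varsigma\lambda)$ to $e\sigma\cdot B$. The other part contributes at least $-MK^{\rm c}/2-C\lambda/M\ge-Y^2-\eta-C\lambda/M$.

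So $(T+Z)^2\ge\varpi_3^2+1-\eta'$. The operator $T+Z$ is self-adjoint on the domain of $\Hf$, and the square root is operator monotone. Hence
\[
T+Z\ge(\varpi_3^2+1-\eta')^{1/2}\ge v\cdot\varpi+(1-\eta')/\gamma .
\]
For (1) and (2), argue in the same way with $Z=K/4+C\lambda$ and $Z=K/4$, respectively, using $e\sigma\cdot B\ge-K/4-C\lambda$.
\end{proof}

By \eqref{HvP} and Part (1), $E_I(Q)\ge v\cdot Q-C\lambda$ for all $Q$. Uncoupled photons only add a non-negative term to \eqref{HvP}, so norm resolvent convergence also gives
\begin{equation}\label{crude}
E(Q)\ge v\cdot Q-C\lambda .
\end{equation}

We shall use the following Agmon argument twice. Let $N\ge0$ be a second quantized multiplication operator and $\cG=\exp(b\min\{(N-n_0)_+,n_0\})$. Let $\psi$ run through a normalized sequence with $(H-z)\psi\to0$, and put $\phi=\cG\psi$. Along this sequence,
\begin{equation}\label{agmon}
\langle\phi,(H-z)\phi\rangle+\Re\langle\phi,(\cG H\cG^{-1}-H)\phi\rangle\to0 .
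\end{equation}
Suppose this forces $\langle\phi,N\phi\rangle\le n_0\|\phi\|^2/2$. Then half of the mass of $\phi$ lies where $\cG=1$. Hence $\|\phi\|^2\le2$ and $\|1_{N\ge2n_0}\psi\|^2\le2\exp(-2bn_0)$.

\begin{prop}\label{apriori}
There is $c_0\in(0,1/4]$, depending on $\ve$, with the following property. For every $\eta>0$, all sufficiently small $e$, all $v$ with $e^2\log\gamma\le\Lambda_*-\ve$, and all $I$,
\begin{align}
H_I(Q)-v\cdot Q+\vt_I(v)&\ge(1-\eta)/\gamma+c_0\tK\qquad(|Q|\le3\gamma),\label{lower}\\
E_I(\gamma v)+\vt_I(v)&\le\gamma+\eta/\gamma .\label{upper}
\end{align}
\end{prop}

\begin{proof}
If $\lambda$ is small depending on $\eta$, then \eqref{lower} follows from Lemma~\ref{sq}(2). So we may assume that $\lambda$ is bounded below. Then $\gamma\to\infty$ as $e\to0$.

Choose $b_0,s>0$ with $(\frac12+b_0)(\Lambda_*-\ve)\le(1-s)\Lambda_*/2$. Apply Proposition~\ref{classical}(2) to the velocity $v'$, parallel to $v$, with Lorentz factor $\gamma^{1/2+b_0}$. We have $|(v-v')\cdot Q|\lesssim\gamma^{-2b_0}$ and $\omega\le2(|k|-v'\cdot k)$. So the left side of \eqref{lower} is at least $s\tK/4-o(1)$. Put $c_0=s/8$ and, in the dressed picture, $H'=T-v\cdot\varpi+(1-c_0)K$. Then
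\begin{equation}\label{two}
H'\ge c_0K-o(1),\qquad H'\ge(1-2\eta)/\gamma-Y^2 .
\end{equation}
The second bound is Lemma~\ref{sq}(3), with $\varsigma$ small and $M$ large depending on $\eta$.

Suppose $z=\inf\operatorname{Spec}H'\le1/\gamma$; otherwise we are done. Apply \eqref{agmon} with $N=K^{\rm c}$, $n_0=\eta/(2M)$, $b=\gamma^{\varsigma/8}$. We have $\|1_{\omega\le\gamma^{-\varsigma}}\omega^{1/2}F\|\lesssim\gamma^{-\varsigma/2}$, and $\cG$ is constant for $K^{\rm c}\ge2n_0$. Hence $\|\cG\varpi\cG^{-1}-\varpi\|\lesssim\gamma^{-3\varsigma/8}$. Also $T\le2H'+4\gamma$ by \eqref{two}.

Lemma~\ref{basic}(1), with exponent $\varsigma/8$, now bounds the second term of \eqref{agmon} by $C\gamma^{-\varsigma/4}\langle\phi,(H'+2)\phi\rangle$. By \eqref{two}, $\langle\phi,K\phi\rangle=o(1)\|\phi\|^2$. So $\|\phi\|^2\le2$ and
\[
\langle\psi,Y^2\psi\rangle\le M\exp(-2bn_0)\langle\phi,K^{\rm c}\phi\rangle=o(1/\gamma).
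\]
Therefore $z\ge(1-3\eta)/\gamma$, which is \eqref{lower} after renaming $\eta$.

For \eqref{upper} we use the dressed vacuum. If $\gamma$ is bounded, $\langle T\rangle\le\langle T^2\rangle^{1/2}$ and \eqref{ints} suffice. For large $\gamma$ put
\begin{equation}\label{xy}
p=\gamma|v|,\quad \cM=\varpi_\perp^2+1+e\sigma\cdot B,\quad \mathsf x=(\varpi_3-p)/p,\quad \mathsf y=\cM/p^2 .
\end{equation}
Then $T=p\sqrt{1+\mathsf z}$ with $\mathsf z=2\mathsf x+\mathsf x^2+\mathsf y$. By \eqref{ints}, all mixed moments of $\varpi_3-p$ and $\cM$ are $O(1)$, and $\langle\cM\rangle=1+O(e^2)$. The inequality $\sqrt{1+z}\le1+z/2-z^2/8+z^3/16$, valid for $z\ge-1$, gives $\langle T-\varpi_3\rangle\le\langle\cM\rangle/(2p)+O(p^{-2})$. Hence $\gamma\langle T-v\cdot\varpi\rangle\le1+O(e^2+1/\gamma)$.
\end{proof}

\section{Spectral gaps}\label{sec-gap}

From now on we fix $P_0=\gamma v$ with $e^2\log\gamma\le\Lambda_*-2\ve$. We pass to rest frame units by setting
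\[
h_I(\xi)=\gamma\big(H_I(P)-v\cdot P+\vt_I(v)\big),\qquad P=P_0+S\xi ,
\]
and we denote the lowest energy of $h_I(\xi)$ by $\hE_I(\xi)$. The function $\hE^{\rm fr}(\xi)=\gamma(\Efr(P)-v\cdot P)$ has value $1$, gradient $0$, and Hessian $\mathbf 1$ at $\xi=0$.

Let $\delta_0\le1/100$ be a small constant. Apply Proposition~\ref{apriori} to the velocities $v$ and $\nabla\Efr(P)$, and use \eqref{thetadiff}. For any $\eta>0$, small $e$, and real $|\xi|\le\delta_0$ we get
\begin{equation}\label{start}
h_I(\xi)\ge1-\eta+c_0\gamma\tK,\qquad \hE_I(0)\le1+\eta,\qquad|\hE_I(\xi)-\hE^{\rm fr}(\xi)|\lesssim\eta .
\end{equation}
By the \emph{gap} of an operator we mean the difference of its third and first min--max values. If it is positive, the lowest eigenvalue is exactly two-fold by Kramers degeneracy. Put $\fg=c_0/2$.

\begin{prop}\label{gap}
Let $0<\beta\le1/100$ and $N\in\mathbb N$. Let $\gamma_0$ be sufficiently large, let $e$ then be sufficiently small, and put $\Gamma=\max\{\gamma,\gamma_0\}$. There is $\rho\in[\Gamma^{-N}/4,\Gamma^{-N}]$ such that, for $I=\{\gamma\omega\ge\rho\}$:

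\noindent(1) The gap of $h_I(0)$ is at least $\fg\rho/2$.

\noindent(2) For some $|\nu|\le\beta$ and all real $|\xi|\le\delta_0$, we have $\hE_I(\xi)\ge\hE_I(0)+\nu\cdot\xi-|\xi|^2-2\rho$.

\noindent(3) $|\nabla\hE_I(0)|\le\beta$ and $|\nabla^2\hE_I(0)-\mathbf 1|\le\beta$.
\end{prop}

The proof occupies this section. It rests on the observation that (1) and (2) give analyticity on the scale $\rho^{1/2}$, which is much larger than the gap.

\begin{lem}\label{flat}
Let $h(\xi)$ be an analytic family, self-adjoint and Kramers symmetric for real $\xi$, whose lowest energy $\hE$ satisfies (1) and (2) with a small $\rho$. Put $\Delta=h(0)-\hE(0)$. Assume that $h(\xi)-h(0)-\xi\cdot\nabla h(0)$ is form bounded by $C_1|\xi|^2(\Delta+1)$, where $C_1\ge1$. Then there is $c>0$, depending only on $\fg$, such that for complex $|\xi|\le c(\rho/C_1)^{1/2}$ the operator $h(\xi)-h(0)-\nu\cdot\xi$ is form bounded by $\frac{\fg}{100}(\Delta+\rho)$. On this ball $\hE$ is analytic, and $|\hE(\xi)-\hE(0)-\nu\cdot\xi|\le\rho$.
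\end{lem}

\begin{proof}
Combine $h(\xi)\ge\hE(\xi)$ with (2) and the Taylor bound, at the points $\pm(\rho/C_1)^{1/2}$ on the coordinate axes. This gives $\pm(\partial_ih(0)-\nu_i)\lesssim(C_1/\rho)^{1/2}(\Delta+\rho)$, and hence the form bound. Analytic perturbation theory does the rest. The two eigenvalues do not split for real $\xi$, hence not for complex $\xi$ either.
\end{proof}

We combine this with a standard interpolation inequality. If $|\phi|\le\sigma\rho$ and $|\nabla^3\phi|\lesssim\rho^{-1/2}$ on a real ball of radius comparable to $\rho^{1/2}$, where $\sigma\le1$, then at its centre
\begin{equation}\label{interp}
|\nabla\phi|\lesssim\sigma^{2/3}\rho^{1/2},\qquad|\nabla^2\phi|\lesssim\sigma^{1/3}.
\end{equation}
By Lemma~\ref{basic}(2), Lemma~\ref{flat} applies to $h_I$ with $C_1\lesssim\gamma^3$.

If $\gamma\le\gamma_0$, take $\rho=\gamma_0^{-N}$ and $\eta$ sufficiently small. Then (1) and (2), with $\nu=0$, follow from \eqref{start}, since $\gamma\tK$ has a unique ground state with gap $\rho$. Part (3) follows from \eqref{start} by interpolation. In the rest of this section $\gamma\ge\gamma_0$.

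\subsection{Polynomial approximation}

Estimates on $T$ in rest frame units are not uniform in $\gamma$ on states in which the photons carry most of the momentum. We first remove these states. We work in the undressed picture.

Let $0<\delta\le\delta_0$ and $n=\lfloor\delta\gamma/(4\kappa)\rfloor$, and recall \eqref{xy}. Insert $\mathsf z=2\mathsf x+\mathsf x^2+\mathsf y$ into the $n$-th Taylor polynomial of $\sqrt{1+\mathsf z}$. Let $\Phi$ be the sum of all resulting words that contain $\mathsf y$. Then $\Phi=\mathsf y/2+{}$longer words, and a word of length $l$ has a coefficient of size at most $C^l$.

Let $\cP$ be an orthogonal projection, given by multiplication with a function of the photon momenta, such that $1_{\Hf\le\delta\gamma}\le\cP\le1_{\Hf\le2\delta\gamma}$. Define
\[
h^\cP_I(\xi)=\cP\big(\gamma p\,\Phi+\gamma(1-|v|)\varpi_3+\gamma\tK\big)\cP\quad\text{on }\Ran\cP .
\]

\begin{lem}\label{trunc}
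Let $\delta_0$ be small, $b_1=c_0\delta/50$, $\eta\le b_1$, and let $\xi$ be real with $|\xi|\le\delta_0$. Then $h_I^\cP=\cP h_I\cP+O(\gamma^{-\infty})$. The first three min--max values of $h_I^\cP$ and of $h_I$, each truncated from above at $1+b_1$, agree up to $O(\gamma^{-\infty})$.
\end{lem}

\begin{proof}
On $\{\Hf\le3\delta\gamma\}$ the letters $\mathsf x,\mathsf y$ have norm $O(\delta_0)$, and $\mathsf z$ changes $\Hf$ by at most $2\kappa$. The Taylor remainder of $\sqrt{1+z}$ is $O(|z|^{n+1})$ for all $z\ge-1$. The words without $\mathsf y$ add up to $1+\mathsf x$ plus terms of degree larger than $n$. All errors are thus $O(\gamma^2(C\delta_0)^n)$, which proves the first claim.

Compression can only raise min--max values. For the converse it suffices to show that approximate eigenvectors with energy $z\le1+b_1$ satisfy $\|1_{\Hf>\delta\gamma}\psi\|=O(\gamma^{-\infty})$. Indeed, $\|\Hf\psi\|\lesssim\gamma$, so the same bound then holds in the form norm.

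We apply \eqref{agmon} with $N=\Hf$, $n_0=\delta\gamma/2$, $b=\gamma^{-3/5}$. The operators $Z_\pm=\cG^{\pm1}D\cG^{\mp1}-D$ satisfy $Z_-=Z_+^*$, $\|Z_\pm\|\lesssim b\gamma^{1/2}$, and
\[
\|Z_\pm(K+1)^{-1/2}\|\lesssim b,\qquad\|(Z_++Z_-)(K+1)^{-1/2}\|\lesssim b^2 .
\]
By Lemma~\ref{basic}(3), $\|(K+1)^{1/2}R\,(K+1)^{-1/2}\|\lesssim\langle y\rangle^{-1}$. In the real part of \eqref{second}, the linear term is $\mathfrak d(Z_++Z_-)/2$. Hence
\begin{align*}
\gamma\,|\Re\langle\phi,(\cG T\cG^{-1}-T)\phi\rangle|&\lesssim\gamma b^2\big(\|(K+1)^{1/2}\phi\|^2+\|T^{1/20}\phi\|^2\big)\\
&\lesssim\gamma^{-1/10}\langle\phi,h_I\phi\rangle ,
\end{align*}
where we used \eqref{start} and $T\lesssim\gamma+h_I$.

So $\langle\phi,h_I\phi\rangle\le(1+2b_1)\|\phi\|^2$. By \eqref{kin} and \eqref{ints}, $\gamma\tK\ge(\Hf-C)/(4\gamma)$. Now \eqref{start} gives $\langle\phi,\Hf\phi\rangle\le\delta\gamma\|\phi\|^2/4$, as required.
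\end{proof}

Let $\rho_j=4^{-j}\rho_0$ and $I_j=\{\gamma\omega\ge\rho_j\}$ for $0\le j\le J$, where $\rho_J\in[\gamma^{-N}/4,\gamma^{-N}]$. Let $h_j=h^\cP_{I_j}$ with $\cP=1_{\Hf\le\delta\gamma}$, and let $\hE_j$ be its lowest energy.

For $j<m\le J$ we call the photons in $I_m\setminus I_j$ \emph{soft} and mark their operators by a superscript $\mathrm s$. With $\rho=\rho_j$, put
\begin{gather*}
X=S^{-1}(-\Pf^{\rm s}+eA^{\rm s}),\qquad \widehat K=\gamma K^{\rm s}+\rho,\qquad \tau=\Hf^{\rm s}/\gamma+\rho,\\
\theta=(\tau\widehat K)^{1/2},\qquad s_j=\min\{\gamma\rho,(\gamma\rho)^{-1/3}\}.
\end{gather*}
Let $w=(1+|P_{{\rm f},\perp}|^2+K)^{1/2}$, built from the photons in $I_j$. Finally, let $h'$ be $h_{I_m}^\cP$ for the product of the two projections $1_{\Hf\le\delta\gamma}$ and $1_{\Hf^{\rm s}\le\delta\gamma}$.

\begin{lem}\label{words}
The following holds for $|\xi|\le\delta_0$, with constants independent of $\delta$ and $\rho_0$.

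\noindent(1) The first and second derivatives of $h_j$ are form bounded by $Cw^2$, also for complex $\xi$, and $\|(\partial_ih_j)w^{-1}\|\lesssim1$ for $i=1,2$. For real $\xi$ we have $w^2\lesssim h_j$.

\noindent(2) For real $\xi$, we have $h'=h_j+\nabla h_j\cdot X+\gamma\tK^{\rm s}+\Rem$ as forms, with
\[
\pm\Rem\lesssim w^2\tau^2+\theta^2+es_j\widehat K .
\]
\end{lem}

\begin{proof}
Use $d^3k=2\pi|v|^{-1}|k|\,d|k|\,d\omega$ and \eqref{kin}. On $\{\gamma\omega<\rho\}$ we find
\begin{equation}\label{shell}
\|G\|+e\|\gamma v\cdot G\|\lesssim\rho,\qquad\||k|G\|\lesssim\rho\min\{\gamma\rho,(\gamma\rho)^{-1/2}\}.
\end{equation}
Summing over dyadic shells, we see that $A^{\rm s}$ and $B^{\rm s}/s_j$ are bounded relative to $\rho^{1/2}\widehat K^{1/2}$. With \eqref{kin} and \eqref{ints} this gives the relative bounds
\begin{equation}\label{rel}
\begin{gathered}
\|X\psi\|\lesssim\|\theta\psi\|,\qquad\|SX\psi\|\lesssim\gamma\|\tau\psi\|,\\
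\|\varpi_\perp\psi\|+e\|B\psi\|\lesssim\|w\psi\|,\qquad\|w^{-1}\cM w^{-1}\|\lesssim1 .
\end{gathered}
\end{equation}
Here $\varpi,B,\cM$ refer to $I_j$. The weights $w,\tau,\widehat K$ are commuting multiplication operators. Each changes by a bounded factor when a coupled photon is created or annihilated. So they can be moved through a word at the cost of a constant per letter.

In each word we select at most three letters and estimate them by \eqref{rel}. We bound each of the others by $C\delta_0$. For small $\delta_0$ the sum over all words converges. Recall that $\Phi$ carries the prefactor $\gamma p\approx p^2$ and that every word contains $\mathsf y=\cM/p^2$.

For the derivative bounds in (1), select a letter $\mathsf y$ and the differentiated letters. The same estimate gives $\gamma p\Phi=\cM/(2|v|)+O(\delta_0)w^2$. Since $\cM\ge|P_{{\rm f},\perp}|^2/2-C(1+K)$ and $\gamma$ is large, $h_j\ge w^2/8-C$. Together with $h_j\ge1/2$ this gives $w^2\lesssim h_j$.

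For (2), adding the soft photons replaces $\mathsf x$ by $\mathsf x+X_3/|v|$ and $\cM$ by $\cM+2\varpi_\perp\cdot X_\perp+X_\perp^2+e\sigma\cdot B^{\rm s}$. The words that are linear in $X$ and free of $B^{\rm s}$, together with the term coming from $\gamma(1-|v|)\varpi_3$, form $\nabla h_j\cdot X$. In a word containing $B^{\rm s}$ we select this letter and obtain $es_j\widehat K$.

All other new words have degree at least two in $X$. We select one letter stemming from $\mathsf y$ and, if necessary, further letters containing $X$; each further factor $X$ contributes a weight $\tau$. According as the first letter is $\cM$, $\varpi_\perp\cdot X_\perp$, or $X_\perp^2$, the total weight is $w^2\tau^2$, $w\tau\theta$, or $\theta^2$.
\end{proof}

\subsection{The induction}

Put $\nu_{-1}=0$, $\nu_j=\nabla\hE_j(0)$, and $\sigma_j=\rho_j^{1/2}+es_j$. Then $\sum_j\sigma_j^{1/3}\lesssim\rho_0^{1/6}+e^{1/3}$. The induction hypothesis is:
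\begin{itemize}
\item[$(\mathcal A_j)$] The gap of $h_j(0)$ is at least $\fg\rho_j$, $|\nu_{j-1}|\le1/20$, and for real $|\xi|\le\delta_0$
\[
\hE_j(\xi)\ge\hE_j(0)+\nu_{j-1}\cdot\xi-|\xi|^2-\rho_j .
\]
\end{itemize}
Under $(\mathcal A_j)$, Lemmas~\ref{flat} and~\ref{words}(1) and Cauchy's estimates give a constant $c_1>0$ such that
\begin{equation}\label{cauchy}
|\nabla\hE_j-\nu_{j-1}|\lesssim\rho_j^{1/2},\quad|\nabla^2\hE_j|\lesssim1,\quad|\nabla^3\hE_j|\lesssim\rho_j^{-1/2}\quad\text{for }|\xi|\le2c_1\rho_j^{1/2}.
\end{equation}
We now choose $\delta$, $\rho_0$, $\eta$ sufficiently small, in this order. Then we choose $\gamma_0$ large and $e$ small.

\begin{lem}\label{step}
Assume $(\mathcal A_j)$ and let $j<m\le J$. There is a number $c_{jm}$ with
\[
\hE_m(\xi)=\hE_j(\xi)+c_{jm}+O(\sigma_j\rho_j)\qquad\text{for real }|\xi|\le c_1\rho_j^{1/2}.
\]
Moreover, the gap of $h_{j+1}(0)$ is at least $\fg\rho_{j+1}$.
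\end{lem}

\begin{proof}
By Lemma~\ref{trunc} we may replace $h_m$ by $h'$. Write $\rho=\rho_j$, $\Delta=h_j(\xi)-\hE_j(\xi)$, $\nu=\nabla\hE_j(\xi)$, and $\cY=\nabla h_j(\xi)-\nu$.

For $|\xi'|\le\delta_0/2$ we have $\hE_j(\xi+\xi')\ge\hE_j(\xi)+\nu\cdot\xi'-C|\xi'|^2$. This follows from \eqref{cauchy} if $|\xi'|\le c_1\rho^{1/2}$, and from $(\mathcal A_j)$ and \eqref{cauchy} otherwise. As in Lemma~\ref{flat} we deduce
\begin{equation}\label{form}
\pm t\,\cY_i\le\Delta/20+Ct^2
\end{equation}
for $|t|$ below a constant independent of $\delta$. For $i=1,2$ this extends to all $t$, because $\|\cY_iw^{-1}\|\lesssim1$ and $w^2\lesssim\Delta+1$.

The compression of $X_i$ is self-adjoint and commutes with $\cY_i$ and $\Delta$. That of $X_3$ has norm $O(\delta)$. So we may substitute it for $t$, and we get $\pm\cY\cdot X\le\Delta/4+C\theta^2$.

Let $u=v+(\gamma S)^{-1}\nu$ and $\fk=\gamma\tK_u^{\rm s}$. By \eqref{square},
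\[
\gamma\tK^{\rm s}+\nu\cdot X=\fk+b(\nu),\qquad b(\nu)=\gamma\vt^{\rm s}(v)-\gamma\vt^{\rm s}(u).
\]
By \eqref{shell}, $\gamma\vt^{\rm s}(u)$ is analytic in $|\nu|<1/4$ and of size $O(\rho)$. Hence $b(\nu)=b(\nu_j)+O(\rho^{3/2})$, and $\tau\lesssim\widehat K\lesssim\fk+\rho$. For $\psi$ with $\Hf^{\rm s}\le\delta\gamma$, writing $a=(a+f)-f$ gives
\[
\langle\theta^2\rangle=\rho\langle\tau\rangle+\int\gamma\omega\,\|(\tau+|k|/\gamma)^{1/2}a(k)\psi\|^2dk\lesssim\delta\langle\fk\rangle+\rho\langle\tau\rangle\lesssim\delta\langle\fk\rangle+\rho^2 .
\]
Also $w^2\tau^2\lesssim\delta^2\Delta+\theta^2$. Lemma~\ref{words}(2) now yields
\[
\pm\big(h'-\hE_j(\xi)-b(\nu_j)-\Delta-\fk\big)\le\tfrac12(\Delta+\fk)+C\sigma_j\rho .
\]
This gives the lower bound on $\hE_m$, with $c_{jm}=b(\nu_j)$.

For the upper bound, take a ground state of $\Delta$ times the coherent ground state of $\fk$, cut off to $\Hf^{\rm s}\le\delta\gamma$. In that coherent state $\langle\exp\Hf^{\rm s}\rangle\lesssim1$, since $\int|k|f^2\lesssim1$. So the cutoff costs $O(\gamma^{-\infty})$.

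Finally, for $m=j+1$ and $\xi=0$, the third min--max value of $(\Delta+\fk)/2$ is at least $\frac12\min\{\fg\rho_j,\frac45\rho_{j+1}\}=2\fg\rho_{j+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap} for $\gamma\ge\gamma_0$]
By \eqref{start} and Lemma~\ref{trunc}, $(\mathcal A_0)$ holds. By \eqref{start} and \eqref{interp}, $\rho_0^{-1/2}|\nu_0|$ and $|\nabla^2\hE_0(0)-\mathbf 1|$ are as small as we wish.

Assume $(\mathcal A_0),\dots,(\mathcal A_j)$. Lemma~\ref{step}, \eqref{cauchy} and \eqref{interp} give, for $i<j$,
\[
|\nu_{i+1}-\nu_i|\lesssim\sigma_i^{2/3}\rho_i^{1/2},\qquad|\nabla^2\hE_{i+1}(0)-\nabla^2\hE_i(0)|\lesssim\sigma_i^{1/3}.
\]
So $\rho_0^{-1/2}|\nu_j|$, $\rho_i^{-1/2}|\nu_j-\nu_i|$, and $|\nabla^2\hE_i(0)-\mathbf 1|$ are arbitrarily small, uniformly in $i\le j$. By \eqref{cauchy} there is a constant $c_2\in(0,c_1]$ such that $\nabla^2\hE_i\ge-\mathbf 1$ for $|\xi|\le c_2\rho_i^{1/2}$. On this ball Lemma~\ref{step} gives
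\[
\hE_{j+1}(\xi)-\hE_{j+1}(0)\ge\nu_i\cdot\xi-\tfrac12|\xi|^2-C\sigma_i\rho_i .
\]
We deduce the inequality in $(\mathcal A_{j+1})$ in three cases.
\begin{itemize}
\item If $|\xi|\le c_2\rho_j^{1/2}$, take $i=j$ and use $C\sigma_j\rho_j\le\rho_{j+1}$.
\item If $c_2\rho_{i+1}^{1/2}\le|\xi|\le c_2\rho_i^{1/2}$ with $i<j$, then $C\sigma_i\rho_i+|\nu_j-\nu_i||\xi|\le|\xi|^2/2$.
\item If $|\xi|\ge c_2\rho_0^{1/2}$, use $\hE_{j+1}(\xi)\ge\hE_{j+1}(0)-3\eta$, which follows from \eqref{start}.
\end{itemize}
Thus $(\mathcal A_J)$ holds, and $\hE_J$ satisfies (3) with $\beta/2$.

Lemma~\ref{trunc} transfers (1) and (2) to $h_{I_J}$; note that (2) is trivial wherever $\hE_{I_J}\ge1+b_1$. By Lemma~\ref{flat}, both $\hE_J$ and $\hE_{I_J}$ are analytic and bounded on a ball whose radius is a fixed power of $1/\gamma$. For real $\xi$ in this ball they differ by $O(\gamma^{-\infty})$. So (3) transfers by interpolation.
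\end{proof}

\section{Regularity of the ground state energy}\label{sec-reg}

We return to the original units and restart the index $j$. With $\rho$ and $\Gamma$ from Proposition~\ref{gap}, put
\[
\vr_0=\rho/\gamma,\qquad\vr_j=L^{-j}\vr_0,\qquad L=\Gamma^{N_1},\qquad M_j=\Gamma^{N_0(j+1)}.
\]
Let $H_j$ be the Hamiltonian with photons in $\{\omega\ge\vr_j\}$. We write $\lesssim_\Gamma$ for bounds with a constant $\Gamma^C$, and $O_*(\cdot)$ for bounds with a constant $(\Gamma LM_j)^C$. The exponents $C$ do not depend on $N_0,N_1,N$. Choosing $1\ll N_0\ll N_1\ll N$, we ensure that every constant in $O_*$ is at most $\vr_j^{-1/1000}$.

Let $u_*=\nabla E_0(P_0)$, where $E_0$ is the lowest energy of $H_0$. By Proposition~\ref{gap}(3), $|(u_*-v)\cdot k|\le2\beta\omega$. Let $\vt_j\lesssim_\Gamma\vr_j$ be the self-energy $\vt(u_*)$ of the shell $\{\vr_{j+1}\le\omega<\vr_j\}$. Define
\[
\mathcal Z=\{\zeta\ne0:|\arg\zeta|\le3\pi/4\},\qquad\mathcal Z_j=\mathcal Z\cup\{0<|\zeta|\le\vr_j/\Gamma\}.
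\]
Let $\mathcal U_j\subset\CC^3$ be the ball about $P_0$ of radius $d_j$. Here $d_0=\Gamma^{-C}\vr_0^{1/2}$ with $C$ large, and $d_{j+1}=d_j-3\vr_j^{3/5}$, so that $d_j\ge d_0/2$.

\begin{prop}\label{complex}
For all $j$ and $P\in\mathcal U_j$ the following holds.

\noindent(1) $H_j(P)$ has a semisimple eigenvalue $E_j(P)$ of multiplicity two. It is analytic in $P$, and $|\nabla E_j-u_*|\le\vr_0^{3/10}$.

\noindent(2) Let $k\in\RR^3$, $t\ge|k|$, $x=t-v\cdot k$, and $\zeta\in\mathcal Z$. Then
\[
\big\|\big(H_j(P-k)+t-E_j(P)+\zeta\big)^{-1}\big\|\le\frac{M_j}{x+|\zeta|}.
\]
For $t=0$ this holds for all $\zeta\in\mathcal Z_j$.

\noindent(3) $|E_{j+1}-E_j+\vt_j|\le\vr_0^{1/50}\vr_j$ on $\mathcal U_{j+1}$.
\end{prop}

\begin{proof}
We begin with a \emph{shifting argument}. We have $|k|\le t\le2\gamma^2x$. If the gradient bound of (1) holds on the segment from $P$ to $P-k$, then $|t+E_j(P-k)-E_j(P)-x|\le x/10$. In that case (2) follows, up to a numerical factor, from its case $t=0$ at the point $P-k$.

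\smallskip\noindent\emph{The case $j=0$.}
Lemma~\ref{flat} and a Neumann series in the form sense give (1), and (2) for $t=0$, on a ball of radius $d'=\Gamma^{-C'}\vr_0^{1/2}$. For $|\zeta|\le\fg\vr_0/4$ we use the maximum principle. By shifting, (2) holds on the ball of radius $d'/2$ when $x+|\zeta|\le d'\Gamma^{-3}$.

For the remaining $x$ and $\zeta$ we use the inequality
\[
H_0(P_0-k)+t-E_0(P_0)\ge x/2-2\vr_0 .
\]
If $\gamma x\le\delta_0/2$, it follows from Proposition~\ref{gap}(2) and $|S^{-1}k|\le2\gamma x$. If $\gamma x\ge\delta_0/2$ and $|P_0-k|\le3\gamma$, it follows from Proposition~\ref{apriori}. If $|P_0-k|>3\gamma$, then Lemma~\ref{sq}(1), with a velocity of modulus $1/2$, gives $H_0(P_0-k)\ge\frac32\gamma-o(1)\ge E_0(P_0)$, and we use $t\ge x/2$.

This proves (2) at $P_0$ for $x+|\zeta|\ge d'\Gamma^{-3}$. The bound extends to $\mathcal U_0$ by Lemma~\ref{basic}(1) and a Neumann series, if $d_0/d'$ is a sufficiently high power of $1/\Gamma$.

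\smallskip\noindent\emph{The induction step.}
Write $\vr=\vr_j$ and $r=\vr^{19/20}$. The photons of the new shell are called soft, and we dress them with the real velocity $u_*$. Let $X=-\Pf^{\rm s}+e\vp(F)-c$, with $F,c$ restricted to the shell, and let $K_*=d\Gamma(|k|-u_*\cdot k)$ on the shell. By Lemma~\ref{basic} and \eqref{square} we have two representations,
\begin{align}
H_{j+1}(P)&=H_j(P-\Pf^{\rm s})+\Hf^{\rm s}+V,\label{repA}\\
H_{j+1}(P)&=H_j(P)+(\nabla H_j(P)-u_*)\cdot X+K_*-\vt_j+\Rem .\label{repB}
\end{align}
Here $\|V\psi\|\lesssim_\Gamma\vr^{1/2}\|T_j(P-\Pf^{\rm s})^{1/2}(K^{\rm s}+\vr)^{1/2}\psi\|$, where $T_j$ is the kinetic part of $H_j$, and $\Rem$ is as in Lemma~\ref{basic}(2).

\emph{Step 1: high energies.} The first two terms of \eqref{repA} are a direct integral of operators of the form treated in (2), with $x$ increased by $K^{\rm s}$. Let $\overline R$ be their resolvent and $z=x+K^{\rm s}+|\zeta|$. Since $T_j\lesssim\Re H_j$, we have fiberwise
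\[
\|\overline R\|\le M_j/z,\qquad\|T_j^{1/2}\overline R\|=O_*(z^{-1}+z^{-1/2}).
\]
So, wherever $z\ge r$,
\begin{equation}\label{high}
\|V\overline R\|=O_*((\vr/r)^{1/2})=O_*(\vr^{1/40}).
\end{equation}
Constants of size $O_*(\vr)$ may be included in $V$. Once we know that $E_{j+1}-E_j=O_*(\vr)$, a Neumann series therefore proves (2) for $j+1$ and $x+|\zeta|\ge r$.

Now let $t=0$ and $\cP=1_{K^{\rm s}\le r}$. The same argument inverts the block of $H_{j+1}-E_j+O_*(\vr)+\zeta$ on $\Ran\cP^\perp$, for $\zeta\in\mathcal Z_{j+1}$. The inverse has norm at most $2M_j/r$ and again satisfies \eqref{high}.

\emph{Step 2: the reference operator.} Let $|P-P_0|<d_j-\vr^{3/5}$, $u=\nabla E_j(P)$, and $\Delta=H_j(P)-E_j(P)$. Let $\|\cdot\|_1$ be the graph norm of $\Delta$; for operators it refers to the target space. On $\Ran\cP$ we have $\|X\cP\|=O_*(r)$ and $\Rem=O_*(r^2)$.

The operator $(u-u_*)\cdot X$ is bounded relative to $K_*+\vr_{j+1}$, with a bound at most $\vr_0^{1/4}$. So $\cP(K_*+(u-u_*)\cdot X)\cP$ has a simple eigenvalue $\epsilon'$ with $|\epsilon'|\lesssim\vr_0^{1/4}\vr$. Let $\fh$ be this operator minus $\epsilon'$, and let $\Pi_\fh$ be its rank one eigenprojection at $0$.

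The rest of the spectrum of $\fh$ is enclosed by the boundary $\mathcal C$ of $\{|\arg w|\le\pi/8,\ \vr_{j+1}/2\le\Re w\le2r\}$. On $\mathcal C$ we have $\|(K^{\rm s}+|w|)(w-\fh)^{-1}\|\lesssim1$.

Let $\zeta\in\mathcal Z_{j+1}$ with $\vr_{j+1}/\Gamma\le|\zeta|\le r$. For $w\in\mathcal C$ we have $w+\zeta\in\mathcal Z$ and $|w+\zeta|\gtrsim|w|+|\zeta|$. Hence
\[
\mathsf R:=(\Delta+\fh+\zeta)^{-1}=(\Delta+\zeta)^{-1}\otimes\Pi_\fh+\oint_{\mathcal C}(\Delta+w+\zeta)^{-1}\otimes(w-\fh)^{-1}\frac{dw}{2\pi i}.
\]
We claim that
\begin{equation}\label{ref}
\|\mathsf R\|\lesssim M_j/|\zeta|,\qquad\|(K^{\rm s}+\vr)^{1/2}\mathsf R\|_1=O_*(|\zeta|^{-1/2}).
\end{equation}
The second bound is immediate from the integral. For the first, compare $\fh$ with the normal operator $\fh_0=d\Gamma(|k|-u\cdot k)$. The integral for $\fh_0$ is $O(M_j/|\zeta|)$ by the spectral theorem. On $\mathcal C$ the two resolvents differ by $O(\vr_{j+1}^{1/2}|w|^{-3/2})$, which contributes $O(M_j/|\zeta|)$ as well.

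\emph{Step 3: the velocity fluctuation.} By \eqref{repB}, the block of $H_{j+1}-E_j+\vt_j-\epsilon'$ on $\Ran\cP$ is
\[
\Delta+\fh+\cY+O_*(r^2),\qquad\cY=(\nabla H_j-u)\cdot\cP X\cP .
\]
The operator $\cY\mathsf R$ need not be small, but its square is. Indeed, $\mathsf S=(\Delta+\vr)^{-1}$ is analytic on $\mathcal U_j$, with $\|\mathsf S\|_1=O_*(\vr^{-1})$. Cauchy's estimate gives
\[
\|\mathsf S(\nabla H_j-u)\mathsf S\|_1=\|\nabla_P\mathsf S\|_1=O_*(\vr^{-8/5}).
\]
Moreover, $(\Delta+\vr)\mathsf R=1-(\fh+\zeta-\vr)\mathsf R$ commutes with $\Delta$ and has norm $O_*(r/\vr)$. Therefore
\[
\|\mathsf R\cY\mathsf R\|_1=O_*\big((r/\vr)^2\,r\,\vr^{-8/5}\big)=O_*(\vr^{1/5}/r),\qquad\|(\cY\mathsf R)^2\|=O_*(\vr^{1/5}).
\]
It follows that
\[
\mathsf R_1:=(\Delta+\fh+\cY+\zeta)^{-1}=(\mathsf R-\mathsf R\cY\mathsf R)\big(1-(\cY\mathsf R)^2\big)^{-1}=\mathsf R+O_*(\vr^{1/5}/|\zeta|),
\]
and $\mathsf R_1$ also satisfies \eqref{ref}. In particular $\|V\mathsf R_1\|=O_*((\vr/|\zeta|)^{1/2})$.

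\emph{Step 4: conclusion.} The off-diagonal blocks with respect to $\cP$ come only from $V$. By \eqref{high} and Step 3, the correction term in the Schur complement, multiplied by $\mathsf R_1$, is $O_*(\vr^{1/40})$. So is $O_*(r^2)\mathsf R_1$. The block inversion formula now gives
\begin{equation}\label{res}
\big(H_{j+1}-E_j+\vt_j-\epsilon'+\zeta\big)^{-1}=\mathsf R\oplus\overline R_1+O_*(\vr^{1/40}/|\zeta|),
\end{equation}
where $\overline R_1$ is the inverse of the high energy block, and $\|\overline R_1\|\le2M_j/r$.

Integrate \eqref{res} over $|\zeta|=\vr_{j+1}/\Gamma$. The Riesz projection is within $O_*(\vr^{1/40})$ of the rank two projection of $\Delta+\fh$, so it has rank two. The enclosed eigenvalues are within $O_*(\vr^{41/40})$ of $E_j-\vt_j+\epsilon'$. For real $P$, Kramers degeneracy shows that $H_{j+1}$ is a scalar $E_{j+1}(P)$ on the range of this projection. By analytic continuation the same holds for complex $P$.

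This proves (3). Cauchy's estimate gives $|\nabla E_{j+1}-\nabla E_j|\lesssim_\Gamma\vr_j^{2/5}$ on the ball of radius $d_j-2\vr^{3/5}$. Summing these bounds, starting from $|\nabla E_0-u_*|\lesssim_\Gamma\vr_0^{1/2}$, gives (1).

A further Neumann series absorbs the shift $O_*(\vr^{41/40})$ in \eqref{res}. This gives (2) for $t=0$ and $\vr_{j+1}/\Gamma\le|\zeta|\le r$, with constant $CM_j$. The maximum principle covers smaller $|\zeta|$. For $x+|\zeta|<r$ we have $|k|<\vr^{3/5}$, so shifting completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(1)]
For real $P\in\mathcal U_j$, Part (2) shows that $E_j(P)$ is the lowest energy of $H_j(P)$. It remains so when uncoupled photons are added. The decomposition \eqref{repA}, without dressing and with all remaining photons, then shows that $E_j(P)\to E(P)$.

By Part (3), $E_j$ converges uniformly on the complex ball of radius $d_0/2$. So $E$ is analytic near $P_0$. On that ball, $E-E_0$ differs from a constant by at most $2\vr_0^{51/50}$. Cauchy's estimates bound the first two derivatives of $E-E_0$ at $P_0$ by $\vr_0^{1/100}\le\beta\gamma^{-3}$. With Proposition~\ref{gap}(3) we conclude that
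\begin{equation}\label{final}
|\gamma S(\nabla E(P_0)-v)|\le2\beta,\qquad|\gamma S\,\nabla^2E(P_0)\,S-\mathbf 1|\le2\beta .
\end{equation}
Since $\gamma S\nabla^2\Efr(P_0)S=\mathbf 1$, and $P_0$ and $\beta$ were arbitrary, the assertion follows.
\end{proof}

\section{Existence, multiplicity and absence of ground states}\label{sec-gs}

We prove Theorem~\ref{main2} at $P=P_0$. The coupling and the momentum are fixed, and constants may now depend on them. Let $u=\nabla E(P)$. By \eqref{final}, $|u|<1$ and $|k|-u\cdot k$ is comparable to $\omega$.

For $j<m\le\infty$ we call the photons with $\vr_m\le\omega<\vr_j$ soft, where $\vr_\infty=0$. We consider $H_m$ either undressed, or with all photons dressed with the velocity $u$. For $m=\infty$ these operators are $H(P)$ and $\Hren(P)$, and we put $E_\infty=E$. In both pictures \eqref{repA} holds. So $\Hren(P)$ is the norm resolvent limit of the dressed $H_j$ with uncoupled photons added, and its lowest energy is $E(P)$. Write $\Delta_j=H_j-E_j$.

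\begin{lem}\label{key}
In either picture, every normalized ground state $\phi$ of $H_m$ satisfies
\[
\langle\phi,(\Delta_j+\tK_u^{\rm s})\phi\rangle=O_*(\vr_j^2).
\]
\end{lem}

\begin{proof}
Write $\vr=\vr_j$, and let $X$ be the soft part of $\varpi$. As in \eqref{repB},
\[
H_m=H_j+(\nabla H_j-u)\cdot X+\tK_u^{\rm s}-\vt^{\rm s}(u)+\Rem .
\]
By Proposition~\ref{complex}, $\nabla E_j(P)=u+O(\vr)$, and the Hessians of $E_j$ are uniformly bounded near $P$. So \eqref{form} holds for $\nabla H_j-\nabla E_j$ and small $t$. It extends to all $t$ by Lemma~\ref{basic}(1). Consequently,
\[
H_m\ge E_j-\vt^{\rm s}(u)+\tfrac12\Delta_j+\tK_u^{\rm s}-C(X^2+\vr^2).
\]
Testing the dressed operator with a ground state of $H_j$ times the soft vacuum gives $E_m\le E_j-\vt^{\rm s}(u)+C\vr^2$. It remains to show that $\|X\phi\|=O_*(\vr)$.

The operator $\mathsf B=H_j(P-\Pf^{\rm s})+\Hf^{\rm s}-E_j$ commutes with $K^{\rm s}$. By Proposition~\ref{complex}(2), $\mathsf B\ge K^{\rm s}/M_j$. Put $y=\|(\mathsf B+\vr)\phi\|$. The eigenvalue equation, $|E_m-E_j|\lesssim\vr$, and the bound on $V$ give
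\[
y\lesssim\vr+\vr^{1/2}\|(\mathsf B+1)\phi\|^{1/2}\|(K^{\rm s}+\vr)\phi\|^{1/2}\lesssim\vr+\big(M_j\vr\,(y+1)\,y\big)^{1/2}.
\]
Hence $y=O_*(\vr)$ for large $j$, and $\|X\phi\|\lesssim\|(K^{\rm s}+\vr)\phi\|=O_*(\vr)$. The finitely many other $j$ are covered by the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(1) Let $\Pi_j$ be the ground state projection of the dressed $H_j$, tensored with the vacuum projection of all photons with $\omega<\vr_j$. It has rank two. The gap of $\Delta_j$ is at least $\vr_j/\Gamma$. Lemma~\ref{key} with $m=j+1$ gives $\|(1-\Pi_j)\Pi_{j+1}\|=O_*(\vr_j^{1/2})$. Since the ranks are equal, the same bound holds for $\|\Pi_{j+1}-\Pi_j\|$. So $\Pi_j$ converges in norm to a projection $\Pi$ of rank two. By norm resolvent convergence its range consists of ground states of $\Hren(P)$.

Conversely, let $\phi$ be any ground state of $\Hren(P)$. By Lemma~\ref{key} with $m=\infty$, its component orthogonal to the ground states of $H_j$ tends to zero. As for every vector in Fock space, so does its component with a photon in $\{\omega<\vr_j\}$. Hence $\Pi_j\phi\to\phi$ and $\phi\in\Ran\Pi$.

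(2) Let $P\ne0$. Then $u\ne0$, because $E$ is radial and strictly convex. Suppose $H(P)$ has a normalized ground state $\phi$. In the Fock space of the shell $\{\vr_{j+1}\le\omega<\vr_j\}$, let $\Omega_j$ be the vacuum and $\chi_j$ the coherent state with amplitude $-f$.

By Lemma~\ref{key}, the projection of $\phi$ onto $\chi_j$ in this tensor factor tends to $\phi$. Since $\phi$ lies in Fock space, so does its projection onto $\Omega_j$. But $f$ is homogeneous of degree $-3/2$ near $0$. So for large $j$ the overlap $|\langle\Omega_j,\chi_j\rangle|$ is independent of $j$ and smaller than $1$. This is a contradiction.
\end{proof}

\section{Loss of convexity}\label{sec-loss}

\begin{proof}[Proof of Theorem~\ref{main1}(2)]
Let $\ve<\Lambda_*/4$, and suppose that $E$ is convex on $\mathcal B_{\fp_+}$ along a sequence $e\to0$.

Take $P_1$ with $|P_1|=\exp(3\Lambda_*/(4e^2))$. By Proposition~\ref{apriori} and $E_j\to E$, we have $E(P_1)=|P_1|+o(1)$. By \eqref{final}, $0<1-|\nabla E(P_1)|\lesssim|P_1|^{-2}$. The radial convex function $E$ lies above its tangents. Since $\fp_+/|P_1|^2\to0$, we obtain
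\begin{equation}\label{tangent}
E(Q)-|Q|\ge-o(1)-C|Q|/|P_1|^2\ge-o(1)\qquad\text{for all }Q\in\mathcal B_{\fp_+}.
\end{equation}

Now choose $v$ with $e^2\log\gamma=\Lambda_*/2+\ve/4$. By Proposition~\ref{classical}(3), there are $c_3>0$, independent of $e$, and $Q\in\RR^3$ with
\[
E(Q)-|Q|\le E(Q)-v\cdot Q\le-c_3 .
\]
Apply \eqref{crude} with the velocity of modulus $(1+|v|)/2$ in the direction of $Q$. This gives $(1-|v|)|Q|\lesssim1$. Hence $|Q|\lesssim\gamma^2=\exp((\Lambda_*+\ve/2)/e^2)$, and $Q\in\mathcal B_{\fp_+}$ for small $e$. This contradicts \eqref{tangent}.
\end{proof}

\end{document}
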